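# A complete criterion for the strong Borel–Cantelli law for intermittent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the sequences of intervals that satisfy the strong Borel–Cantelli law for Liverani–Saussol–Vaienti maps. The result covers a single map, iid compositions and nonstationary compositions, and assumes no regularity of the targets. We also characterize convergence in mean, and we compute the almost sure lower limit of the normalized count for every sequence of intervals. For the single map with parameter $\alpha$ and any decreasing targets $[0,u_n]$, the strong law holds exactly when $\sum_N M_N^{-1/\alpha}<\infty$, where $M_N$ is the expected count. This removes both regular-variation hypotheses from a recent theorem of Wang and answers two of the questions left open there.

## 1. Introduction

### 1.1 Setting

For $s\ge0$ let $T_s(x)=x(1+(2x)^s)$ on $[0,1/2]$ and $T_s(x)=2x-1$ on $(1/2,1]$, as in [LSV]. Let $\phi_s$ be the inverse of the left branch. We assume throughout:

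> The parameters $(s_n)_{n\in\mathbb Z}$ are independent, take values in $[0,B]$, and satisfy $\mathbb P(s_n\le\beta)\ge p_*$, for some $B<\infty$, $\beta\in(0,1)$ and $p_*>0$.

For $j\le n$ put
$$T_{j,n}=T_{s_{n-1}}\circ\cdots\circ T_{s_j},\qquad F_{j,n}=\phi_{s_j}\circ\cdots\circ\phi_{s_{n-1}}.$$
Let $P_{j,n}$ be the expectation of the transfer operator of $T_{j,n}$ with respect to Lebesgue measure. By Lemma 2 below, the densities $h_n=\lim_{j\to-\infty}P_{j,n}1$ exist, are bounded away from zero, and satisfy $P_{j,n}h_j=h_n$.

Kolmogorov's theorem then gives a process with $X_{n+1}=T_{s_n}X_n$ in which $X_n$ has law $\mu_n=h_n\,dx$ and $(X_i,s_i)_{i<n}$ is independent of $(s_i)_{i\ge n}$. For the forward orbit, "almost surely" means for almost every parameter sequence and Lebesgue-almost every $X_0$.

The setting includes:

* a single map $T_\alpha$ with $\alpha<1$, or any bounded iid law charging $[0,1)$, with $\mu_n$ the stationary measure;
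* every deterministic sequence in $[0,\beta]$, and so every realization of an ergodic forcing with values in $[0,\beta]$, with its equivariant measures;
* a uniformly distributed initial point, by taking $s_n=0$ for $n<0$.

Let $A_n\subset[0,1]$, $n\ge1$, be deterministic intervals. For a finite set $I$ of times put
$$S(I)=\sum_{n\in I}1_{A_n}(X_n),\qquad S_N=S([1,N]),\qquad p_n=\mu_n(A_n),\qquad M_N=\sum_{n=1}^Np_n .$$
The **strong law** holds if $M_N\to\infty$ and $S_N/M_N\to1$ almost surely. The **mean law** holds if $M_N\to\infty$ and $S_N/M_N\to1$ in $L^1$. Since $S_N/M_N$ is nonnegative with mean one, convergence in $L^1$ is here equivalent to convergence in probability.

### 1.2 Previous results

For a single map $T_\alpha$, Kim [K] showed that $M_N\to\infty$ does not force infinitely many visits. Gouëzel [G] showed that divergence of the total length does. Frolov [F] proved the strong law for intervals bounded away from $0$.

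For decreasing $A_n=[0,u_n]$, Dedecker, Merlevède and Rio [DMR] proved the mean law when $nu_n\to\infty$, and the strong law when $\sum n^{-1}(nu_n)^{-(1-\alpha)}<\infty$. For stationary sequences with mixing rate $n^{1-1/\alpha}$, they also give the sufficient condition $N^{-\alpha}M_N\to\infty$ for the mean law.

The strongest result I know is Wang's [W, Theorem 1.2]. It makes three assumptions:

* the parameters are iid;
* their law is regularly varying at its minimum $\alpha\in(0,1)$;
* $A_n=[0,u_n]$, with $u_n$ regularly varying of index in $[-1,0)$.

Under these assumptions the strong law holds if and only if
$$\sum_n n^{-1}(nu_n)^{-(1-\alpha)/\alpha}<\infty, \tag{1}$$
and the mean law holds if and only if $nu_n\to\infty$. Wang also computes $\liminf S_N/M_N$ when $nu_n/\log\log n$ has a limit in $[0,\infty]$. That paper asks for a necessary and sufficient condition without regular variation, and asks whether (1) persists under ergodic forcing.

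### 1.3 New results

Write $|\cdot|$ for the Lebesgue measure of a subset of $[0,1]$. Define the overlap function
$$R_j^I=\sum_{n\in I,\ n\ge j}1_{F_{j,n}(A_n)} .$$
Thus $R_j^I(y)$ counts the visits at times in $I$ of an orbit started from $y$ at time $j$, until it first passes through the right branch.

When $M_N\to\infty$, put $N_k=\min\{N:M_N\ge2^k\}$ and $I_k=(N_k,N_{k+1}]$, and let
$$\Lambda_k(x)=\sum_{j\in\mathbb Z}\mathbb E\,\bigl|\{R_j^{I_k}>2^kx\}\bigr|,\qquad x>0.$$
For a single map, $\Lambda_k$ records only how the intervals $\phi_\alpha^{\,n-j}(A_n)$ overlap. For a nonincreasing function $\Lambda\ge0$ put
$$\Pi(\Lambda,\varepsilon)=\sup_{m=1,2,\dots}\ \min\Bigl\{\frac12,\ \frac{\Lambda(\varepsilon/m)}{m}\Bigr\}^m .$$

**Theorem A.** *Let $(A_n)$ be any sequence of intervals with $M_N\to\infty$. The mean law holds if and only if*
$$\lim_{k\to\infty}\int_\varepsilon^\infty\Lambda_k(x)\,dx=0\quad\text{for every }\varepsilon>0. \tag{U}$$
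*The strong law holds if and only if* (U) *holds and*
$$\sum_k\Pi(\Lambda_k,\varepsilon)<\infty\quad\text{for every }\varepsilon>0. \tag{S}$$

For example, if all $A_n\subset[d,1]$ with $d>0$, then $R_j^I$ is uniformly bounded and both conditions hold. So the strong law for targets away from $0$, known for a single map [F] and for iid maps [W, Theorem 1.1], holds for every sequence of parameters in $[0,\beta]$.

For the lower limit, put $\rho_j(y)=\frac12h_{j-1}(\frac{1+y}2)$ and
$$\mathcal I_N(x)=\sup_{t\ge0}\Bigl\{\sum_{j}\mathbb E\int_0^1\bigl(1-e^{-tR_j^{[1,N]}/M_N}\bigr)\rho_j\,dy-tx\Bigr\}.$$

**Theorem B.** *For any sequence of intervals with $M_N\to\infty$, almost surely*
$$\liminf_{N\to\infty}\frac{S_N}{M_N}=\inf\Bigl\{x>0:\ \sum_{N\ge N_0}\frac{p_N}{M_N}\,e^{-\mathcal I_N(x)}=\infty\Bigr\}.$$

The criterion takes a simple form in each of the following two cases.

* **(iid)** The parameters are iid with any bounded law $\pi$ such that $\alpha=\min\operatorname{supp}\pi\in(0,1)$.
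* **(gap)** The parameters are deterministic, lie in $[\alpha,\beta]\subset(0,1)$, and take the value $\alpha$ with bounded gaps. In this case put $\pi=\delta_\alpha$.

As in [W, §6.1], up to normalization, let $a(x)=\int x^s\,d\pi(s)$. Put $q(t)=a^{-1}(1/t)$ for $t\ge1$ and $q(t)=1$ for $t\le1$. If $\pi$ has an atom at $\alpha$, then $q(t)\asymp t^{-1/\alpha}$ for $t\ge1$.

**Theorem C.** *Assume* (iid) *or* (gap).

(a) *For arbitrary intervals, $\sum_Nq(M_N)<\infty$ implies the strong law, and $Nq(M_N)\to0$ implies the mean law.*

(b) *Let $A_n=[0,u_n]$, where $u_n\in(0,1]$ is within constant factors of a nonincreasing sequence. Then $M_N\asymp\sum_{n\le N}u_n/a(u_n)$, and both conditions in* (a) *are necessary. Almost surely,*
$$\begin{array}{ll}
S_N/M_N\to1&\text{if }\sum q(M_n)<\infty,\\[2pt]
\limsup S_N/M_N=\infty&\text{if }\sum q(M_n)=\infty\text{ and }\sum u_n=\infty,\\[2pt]
S_N\text{ is bounded}&\text{if }\sum u_n<\infty .
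\end{array}$$

(c) *In the situation of* (b), *assume* (iid), *$u_n\to0$ and $M_N\to\infty$. Then the quenched mean $Q_N=\mathbb E[S_N\mid(s_n)_{n\in\mathbb Z}]$ satisfies $Q_N/M_N\to1$ almost surely.*

The last line of the trichotomy is elementary and known; see [K, DMR].

For a single map and Wang's radii, $M_N\asymp Nu_N^{1-\alpha}$, so $\sum q(M_N)$ is comparable to the series (1). Theorem C thus extends Wang's two criteria to all monotone radii and all laws in (iid). Theorem A answers the first question of [W], for arbitrary intervals. Section 7 shows that:

1. Wang's two conditions are no longer necessary for general monotone radii;
2. for nonmonotone radii, the terms with $m\ge2$ in (S) cannot be dropped;
3. criterion (1) can fail under ergodic forcing, although it persists under (gap).

I do not treat the occupation-process limits of [W], or the exact constant in the asymptotics of $M_N$.

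**Method.** The main step is a compound Poisson approximation, Theorem D. Its error is a negative power of the *expected count*, uniformly in the targets and in the elapsed time. These errors are summable over the blocks $I_k$, which reduces the almost sure questions to estimates for Poisson sums.

Grouping visits by excursion follows [W]. The shape of the pair bound in Lemma 4 comes from [G]. Block criteria for the strong law for independent variables go back to Prokhorov and Nagaev [N]. All dynamical estimates are proved below.

## 2. Geometry and loss of memory

Put $r=1/\beta>1$. In Sections 2 and 3, the constants $c,C$ depend only on $B,\beta,p_*$ and on any displayed subscripts. We ignore endpoints of intervals.

Each $\phi_s$ is increasing and concave, satisfies $x/2\le\phi_s(x)\le x$, and is nondecreasing in $s$. Since $x-\phi_s(x)=\phi_s(x)(2\phi_s(x))^s$,
$$\tfrac12x^{1+s}\le x-\phi_s(x)\le2^Bx^{1+s}. \tag{2}$$

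A *$(j,n)$-cylinder* $Y$ is the domain of a branch of $T_{j,n}$. Its inverse branch $\psi_Y:[0,1]\to Y$ is increasing and concave. Hence transfer operators preserve nonnegative nonincreasing functions. Call $Y$ *complete* if the right branch is used at time $n-1$.

**Lemma 1.**

(a) *$\mathbb EF_{j,n}(1)\le C(1+n-j)^{-r}$.*

(b) *Every $(j,n)$-cylinder has length at most $F_{j,n}(1)$.*

(c) *$F_{j,n}'\ge F_{j,n}(1)^{1+B}$.*

(d) *If $Y$ is complete, then $\sup\psi_Y'\le C|Y|$.*

*Proof.* (a) Let $e_i=\mathbb EF_{n-i,n}(1)$. Independence, (2) and Jensen's inequality give $e_{i+1}\le e_i(1-p_*e_i^\beta/2)$. Hence $e_{i+1}^{-\beta}\ge e_i^{-\beta}+\beta p_*/2$.

(b) By concavity, either inverse branch of $T_s$ maps an interval of length $l$ to one of length at most $\phi_s(l)$. Iterate this.

(c), (d) Write $F=F_{j,n}$. By the chain rule,
$$\frac{u^{1+B}F'(u)}{F(u)^{1+B}}=\prod_{j\le i<n}\frac{(1+t_i)^{1+B}}{1+(1+s_i)t_i},\qquad t_i=(2F_{i,n}(u))^{s_i}.$$
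Each factor is at least $1$ and is nondecreasing in $t_i$. Taking $u=1$ and using concavity gives (c).

The formula also shows that $u^{1+B}F'(u)$ is nondecreasing, while $F'$ is nonincreasing. So $z\mapsto F(\frac{1+z}2)$ is a $\frac12$-contraction, and the logarithm of its derivative is $(1+B)$-Lipschitz. If $Y$ is complete, then $\psi_Y$ is a composition of such maps. Thus $\log\psi_Y'$ is $2(1+B)$-Lipschitz, which gives (d). ∎

We need only some polynomial rate of memory loss. Much better rates are known in the main special cases [LSV, AHNTV, KL, BQT]. The following coupling argument covers our whole setting; see [CL] for related work on convex maps.

Let $\mathcal D_n$ be the set of nonincreasing $f\ge0$ such that
$$\int_0^xP_{n,m}f\le C_0x^{1-\beta}\qquad\text{for all }m\ge n,\ x\in[0,1].$$
This set is closed in $L^1$. It contains every nonnegative nonincreasing function lying below one of its members. Also $P_{n,m}\mathcal D_n\subset\mathcal D_m$.

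**Lemma 2.** *For a suitable $C_0$ we have $1\in\mathcal D_n$ and $P_{j,n}1\ge c$ for all $j\le n$. There is $\eta>0$ such that*
$$\|P_{n,n+k}(f-g)\|_1\le Ck^{-\eta}\qquad\text{whenever }f,g\in\mathcal D_n,\ \textstyle\int f=\int g. \tag{3}$$
*Consequently $h_n$ exists as an $L^1$ limit, $h_n\in\mathcal D_n$, and $h_n\ge c$.*

*Proof.* Start an orbit uniformly at time $j$. Its later densities are nonincreasing, so they are at most $2$ on $[1/2,1]$. The mass arriving through the right branch at any time therefore has density at most $1$. Decomposing by the last such arrival, or by time $j$ if there is none, gives
$$\int_0^xP_{j,n}1\le\sum_{i=j}^n\mathbb EF_{i,n}(x)\le\sum_{m\ge0}\min\{x,C(1+m)^{-r}\}\le C_0x^{1-\beta}.$$
So $1\in\mathcal D_j$.

For $\varepsilon\in(0,1]$ put $x_\varepsilon=(\varepsilon/2C_0)^{1/(1-\beta)}$. If $f\in\mathcal D_n$ has mass at least $\varepsilon$, then $\int_{x_\varepsilon}^1f\ge\varepsilon/2$. By monotonicity,
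$$f\ge\tfrac\varepsilon2\,1_{[0,x_\varepsilon]}. \tag{4}$$

Choose $k_0$ with $\phi_B^{k_0}(1)\le x_1$. Apply (4) to $P_{j,n-k_0}1$ and use $T_s'\le2+B$. This gives $P_{j,n}1\ge\frac12(2+B)^{-k_0}$. For $n-j<k_0$ the same bound is immediate.

Next fix $x<1$, and let $\kappa$ be the first $i>n$ with $F_{n,i}(1)\le x$. Concavity gives $F_{n,\kappa}(1)=F_{n,\kappa-1}(1/2)>x/2$. By Lemma 1(c), the transfer operator of $T_{n,\kappa}$ maps $1_{[0,x]}$ to a function at least $(x/2)^{1+B}$. By Lemma 1(a), $\mathbb P(\kappa\le n+k)\ge1/2$ for $k\ge C/x$. The event $\{\kappa=i\}$ is independent of the parameters from time $i$ on, and $P_{i,n+k}1\ge c$. Hence
$$P_{n,n+k}1_{[0,x]}\ge cx^{1+B}\qquad(k\ge C/x).$$

Suppose $f,g$ have common mass at least $\varepsilon$. After $\lceil C/x_\varepsilon\rceil$ steps, both images are at least $c\varepsilon x_\varepsilon^{1+B}$. Subtract this constant from both. The remainders still belong to the class $\mathcal D$, and their difference is unchanged. Repeating this brings the common mass below $\varepsilon$ within $C\varepsilon^{-A}$ steps, for a fixed $A$. The $L^1$ distance is then at most $2\varepsilon$, and it cannot increase afterwards. This proves (3).

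Finally, (3) applied to $1$ and $P_{j',j}1$ shows that $P_{j,n}1$ is Cauchy as $j\to-\infty$. ∎

## 3. Compound Poisson approximation

Call $j$ a *landing time* if $X_{j-1}>1/2$. The law of $X_j$ restricted to this event has density $\rho_j$, and
$$c\le\rho_j\le1. \tag{5}$$
The probability of no landing in $(j,n]$ is $\mathbb E\mu_j[0,F_{j,n}(1)]\le C_0(\mathbb EF_{j,n}(1))^{1-\beta}$, which tends to $0$ as $n-j\to\infty$. So the landing times cut $\mathbb Z$ into finite *excursions*.

An excursion starting from $y$ at time $j$ has length
$$\tau_j(y)=\#\{n\ge j:\ y\le F_{j,n}(1)\}.$$
The set $\{\tau_j=m\}$ is a complete $(j,j+m)$-cylinder. Also $|\{\tau_j>m\}|=F_{j,j+m}(1)$, so $\mathbb E\int\tau_j\le C$.

Fix a finite set $I$ of times and write $R_j=R_j^I$. Put $W_j=R_j(X_j)$ if $j$ is a landing time, and $W_j=0$ otherwise. Then
$$S(I)=\sum_{j\le\max I}W_j,\qquad R_j\le\tau_j,\qquad \mathbb EW_j\le C .$$
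The function $R_j$ depends only on $(s_i)_{i\ge j}$. Hence, for $f\ge0$ with $f(0)=0$,
$$\mathbb Ef(W_j)=\mathbb E\int f(R_j)\rho_j\asymp\mathbb E\int f(R_j). \tag{6}$$

For $i<n$, let $D_{i,n}$ be the union of the $(i,n)$-cylinders on which either $\tau_i>(n-i)/2$ or $R_i$ is not constant. This set, and the values of $R_i$ outside it, depend only on $s_i,\dots,s_{n-1}$.

**Lemma 3.** $\mathbb E|D_{i,n}|\le C(n-i)^{-r}$.

*Proof.* Put $d=n-i$. The set $\{\tau_i>d/2\}$ has expected length at most $Cd^{-r}$.

Let $m\le d/2$. On $\{\tau_i=m\}$, the function $R_i$ is a sum of at most $m$ indicators of intervals. It is therefore nonconstant on at most $2m$ of the $(i,n)$-cylinders in this set. By Lemma 1(b) and (d), each has length at most $C|\{\tau_i=m\}|\,F_{i+m,n}(1)$. These two random factors are independent. The total expected length is thus at most
$$Cd^{-r}\sum_m m\,\mathbb E|\{\tau_i=m\}|\le Cd^{-r}.\qquad∎$$

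**Lemma 4.** *If $f$ is nondecreasing, $f(0)=0$ and $i<j$, then*
$$\mathbb E[f(W_i)f(W_j)]\le C\bigl(\mathbb Ef(W_i)+f(j-i)(j-i)^{-r}\bigr)\,\mathbb Ef(W_j).$$

*Proof.* The product vanishes unless $i$ is a landing time and $X_i$ lies in a complete $(i,j)$-cylinder $Y$. On such a cylinder, $R_i\le j-i$ and $R_i$ depends only on $s_i,\dots,s_{j-1}$. By (5), Lemma 1(d) and independence, the left side is at most
$$C\,\mathbb E\Bigl[\sum_{Y\text{ complete}}|Y|\sup_Yf(R_i)\Bigr]\cdot\mathbb E\int f(R_j).$$
The sum in brackets is at most $\int f(R_i)+f(j-i)|D_{i,j}|$. Now apply Lemma 3 and (6). ∎

**Lemma 5.** *There is $\eta'\in(0,1/2]$ with the following property. Let $U=\sum_{i\in J}W_i$ with $J\subset(-\infty,n]$. Let $\varphi:\mathbb R\to\mathbb C$ be $\ell$-Lipschitz with $|\varphi|\le1$. Let $G$ be a function of $(X_n,s_n,s_{n+1},\dots)$ with $|G|\le1$. Then, for every $M\ge1$,*
$$\bigl|\mathbb E[\varphi(U/M)G]-\mathbb E\varphi(U/M)\,\mathbb EG\bigr|\le C(1+\ell)M^{-\eta'} .$$

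*Proof.* Put $k=\lceil\sqrt M\rceil$, $m=n-k$, and
$$\widetilde U=\sum_{i\in J,\ i\le m-k}W_i\,1\{X_i\notin D_{i,m}\}.$$
The terms with $i>m-k$ have total mean at most $Ck$. By (5) and Lemma 3, the probability that any other term has been changed is at most $Ck^{1-r}$. Therefore
$$\mathbb E|\varphi(U/M)-\varphi(\widetilde U/M)|\le C\ell k/M+Ck^{1-r}.$$
Moreover, $\widetilde U$ is measurable with respect to $\mathcal F_m=\sigma(s_i,\,1\{X_i>1/2\}:\ i<m)$.

Let $V$ be $\mathcal F_m$-measurable with $0\le V\le1$. The measure $\mathbb E[V;X_m\in\cdot\,]$ has a density $f\le h_m$. We claim that $f$ is nonincreasing.

If $V$ depends only on indices in $[i,m)$, then for fixed parameters it takes a constant value $V_Y$ when $X_i$ lies in a given $(i,m)$-cylinder $Y$. In that case
$$f=\mathbb E\sum_YV_Y\,(h_i\circ\psi_Y)\,\psi_Y',$$
which is nonincreasing. The general case follows by approximating $V$ in $L^1$.

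Thus $f\in\mathcal D_m$, and (3) gives
$$|\mathbb E[VG]-\mathbb EV\,\mathbb EG|\le\|P_{m,n}(f-(\mathbb EV)h_m)\|_1\le Ck^{-\eta}.$$
Apply this to the positive and negative parts of the real and imaginary parts of $\varphi(\widetilde U/M)$. The lemma follows with $\eta'=\frac12\min\{1,\eta,r-1\}$. ∎

A *compound Poisson variable with intensity $\nu$* is the sum of the points, called jumps, of a Poisson process on $(0,\infty)$ with finite intensity $\nu$. Write $\bar\nu(x)=\nu(x,\infty)$.

Let $Z(I,M)$ be compound Poisson with intensity $\sum_j\mathbb P(W_j/M\in\cdot\,)$, restricted to $(0,\infty)$. This intensity is finite because the $W_j$ are integers with summable means. The mean of $Z(I,M)$ is $\mathbb ES(I)/M$.

**Theorem D.** *There is $\delta\in(0,\eta']$ such that, for all target intervals, all finite $I$, all $M\ge1$ with $\mathbb ES(I)\le2M$, and all real $t$,*
$$\bigl|\mathbb Ee^{\mathrm itS(I)/M}-\mathbb Ee^{\mathrm itZ(I,M)}\bigr|\le C(1+t^2)M^{-\delta}.$$

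*Proof.* Put $K=M^{\eta'/2}$. Since $\mathbb EW_j\le C$, we can split $(-\infty,\max I]$ into at most $2K+1$ consecutive intervals $J_b$ such that each $U_b=\sum_{j\in J_b}W_j$ has mean at most $CM/K$.

Put $z_b=\mathbb Ee^{\mathrm itU_b/M}-1$. Repeated use of Lemma 5, with $n=\max J_b$, gives
$$\Bigl|\mathbb Ee^{\mathrm itS(I)/M}-\prod_b(1+z_b)\Bigr|\le CK(1+|t|)M^{-\eta'}=C(1+|t|)/K .$$
We have $|1+z_b|\le1$, $\operatorname{Re}z_b\le0$ and $|z_b|\le C|t|/K$. Therefore
$$\Bigl|\prod_b(1+z_b)-\exp\sum_bz_b\Bigr|\le\sum_b|z_b|^2\le Ct^2/K .$$

Let $\zeta_j=e^{\mathrm itW_j/M}$ and $f(w)=\min\{2,|t|w/M\}$. With all indices in $J_b$,
$$\Bigl|\prod_j\zeta_j-1-\sum_j(\zeta_j-1)\Bigr|=\Bigl|\sum_j(\zeta_j-1)\Bigl(\prod_{i<j}\zeta_i-1\Bigr)\Bigr|\le\sum_{i<j}f(W_i)f(W_j).$$
Put $\theta=\min\{1,(r-1)/2\}$. Since $f(d)\le2(|t|d/M)^\theta$, we have $\sum_{d\ge1}f(d)d^{-r}\le C(|t|/M)^\theta$. Also $\sum_j\mathbb Ef(W_j)\le2|t|$. Lemma 4 now gives
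$$\Bigl|\sum_bz_b-\sum_j\mathbb E(\zeta_j-1)\Bigr|\le C|t|\bigl(|t|/K+(|t|/M)^\theta\bigr).$$

Finally, $\mathbb Ee^{\mathrm itZ(I,M)}=\exp\sum_j\mathbb E(\zeta_j-1)$, and the exponential is $1$-Lipschitz on the left half-plane. Take $\delta=\min\{\eta'/2,\theta\}$. ∎

Let $\mathsf K\subset\mathsf O\subset\mathbb R$ with $\mathsf K$ compact and $\mathsf O$ open. Apply Fourier inversion to a smooth compactly supported function between $1_{\mathsf K}$ and $1_{\mathsf O}$. This gives
$$\mathbb P(S(I)/M\in\mathsf K)\le\mathbb P(Z(I,M)\in\mathsf O)+C_{\mathsf K,\mathsf O}M^{-\delta}, \tag{7}$$
and the same inequality with the two variables exchanged. We also use (7) after taking complements.

The next lemma replaces the second Borel–Cantelli lemma. For sets of times, $J<J'$ means that every element of $J$ precedes every element of $J'$.

**Lemma 6.** *Let $J_1<J_2<\cdots$ be finite sets, and let $m_k\ge1$ satisfy $\sum m_k^{-\delta}<\infty$. Let $\varphi:\mathbb R\to[0,1]$ be Lipschitz, put $\varphi_k=\varphi(S(J_k)/m_k)$, and suppose that $\sum\mathbb E\varphi_k=\infty$.*

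(a) *Almost surely, $\varphi_k>0$ infinitely often.*

(b) *Let $J_k'<J_k$ satisfy $\mathbb ES(J_k')\le\varepsilon^2m_k$, where $0<\varepsilon<1$. With probability at least $1-\varepsilon$, infinitely many $k$ satisfy both $\varphi_k>0$ and $S(J'_k)<\varepsilon m_k$.*

*Proof.* Put $e_l=\sum_{k\ge l}m_k^{-\delta}$. Repeated use of Lemma 5 gives
$$\mathbb E\prod_{k=l}^L(1-\varphi_k)\le\prod_{k=l}^L(1-\mathbb E\varphi_k)+C_\varphi e_l .$$
Letting $L\to\infty$ and then $l\to\infty$ proves (a).

For (b), put $\chi_k=(1-S(J_k')/(\varepsilon m_k))^+$, so that $\mathbb E\chi_k\ge1-\varepsilon$. Put $G_k=\varphi_k\prod_{k<i\le L}(1-\varphi_i)$, so that $\sum_{k=l}^LG_k=1-\prod_{k=l}^L(1-\varphi_k)\le1$. By Lemma 5,
$$\begin{aligned}\mathbb P(\chi_k\varphi_k>0\text{ for some }k\ge l)&\ge\sum_{k=l}^L\mathbb E[\chi_kG_k]\\&\ge(1-\varepsilon)\Bigl(1-\mathbb E\prod_{k=l}^L(1-\varphi_k)\Bigr)-C_\varepsilon e_l .\end{aligned}$$
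Take the same limits. ∎

## 4. Deviations of compound Poisson variables

**Lemma 7.** *Let $Z$ be compound Poisson with intensity $\nu$ and $\mathbb EZ\le2$.*

(a) *For every $\varepsilon>0$, $\ \mathbb P(|Z-\mathbb EZ|>\varepsilon/2)\ge\frac12\Pi(\bar\nu,\varepsilon)$.*

(b) *For each $\gamma>0$ there is $\varepsilon>0$, depending only on $\gamma$, such that*
$$\int_{w>\varepsilon}w\,d\nu\le\gamma\quad\Longrightarrow\quad\mathbb P(|Z-\mathbb EZ|>2\gamma)\le3\Pi(\bar\nu,\varepsilon).$$

(c) *If $\Lambda\le K\Lambda'$ for an integer $K\ge1$, then $\Pi(\Lambda,\varepsilon)\le K\,\Pi(\Lambda',\varepsilon/(2K))$.*

(d) *Suppose $\mathbb EZ=1$. Put $\Psi(t)=\int(1-e^{-tw})\,d\nu$ and $\mathcal I(x)=\sup_{t\ge0}(\Psi(t)-tx)$. For $x,\varepsilon>0$,*
$$\mathbb P(Z\le x)\le e^{-\mathcal I(x)}\le C_{x,\varepsilon}\,\mathbb P(Z\le x+2\varepsilon).$$

*Proof.* (a) Fix $m$ and put $v=\min\{1/2,\bar\nu(\varepsilon/m)/m\}$. Write $Z=Z'+Z''$ with independent compound Poisson summands, where the intensity of $Z'$ has mass $vm$ and is carried by $(\varepsilon/m,\infty)$. Since $m^m/m!\ge2^{m-1}$,
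$$\mathbb P(Z'=0)\ge e^{-m/2}\ge v^m,\qquad \mathbb P(Z'>\varepsilon)\ge e^{-vm}\frac{(vm)^m}{m!}\ge\frac{v^m}2 .$$
Condition on $Z''$. If $Z''-\mathbb EZ<-\varepsilon/2$, the first event forces the deviation. Otherwise the second does.

(b) We may assume $\nu\ne0$. Write $\Pi(\bar\nu,\varepsilon)=e^{-L}$. If $L<1$ the claim is trivial, so let $L\ge1$. For integers $m\le L$ we have $e^{-L/m}<1/2$, so the definition of $\Pi$ gives
$$\bar\nu(\varepsilon/m)\le me^{-L/m}.$$
In particular, a jump larger than $\varepsilon$ occurs with probability at most $e^{-L}$.

Let $Z^0$ be the sum of the jumps of size at most $\varepsilon$. Put $t=2L/\gamma$ and $\kappa=4\varepsilon/\gamma$, and require $\kappa\le1/2$. Then
$$\log\mathbb Ee^{\pm t(Z^0-\mathbb EZ^0)}\le\int_{w\le\varepsilon}(tw)^2e^{tw}\,d\nu .$$
Choose the integer $b$ with $2^b\le L<2^{b+1}$, and split the integral.

* On $w\le\varepsilon2^{-b}$ we have $tw\le\kappa$. This range contributes at most $2\kappa t\,\mathbb EZ\le8\kappa L/\gamma$.
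* For $m=2,4,\dots,2^b$, on $\varepsilon/m<w\le2\varepsilon/m$ we have $tw\le\kappa L/m$. This range contributes at most $\kappa^2L\,(L/m)e^{-L/(2m)}$. The sum over these $m$ is at most $C\kappa^2L$, with $C$ absolute.

Choose $\varepsilon$, depending only on $\gamma$, so that the total is at most $L$. Markov's inequality gives $\mathbb P(|Z^0-\mathbb EZ^0|>\gamma)\le2e^{-L}$. Since $\mathbb EZ-\mathbb EZ^0\le\gamma$, the claim follows.

(c) Put $\varepsilon'=\varepsilon/(2K)$. For $m\ge K$ let $m'=\lfloor m/K\rfloor$. Then $m'\le m$ and $\Lambda(\varepsilon/m)/m\le\Lambda'(\varepsilon'/m')/m'$. So the $m$th term of $\Pi(\Lambda,\varepsilon)$ is at most the $m'$th term of $\Pi(\Lambda',\varepsilon')$. For $m<K$, the $m$th term is at most $K\min\{1/2,\Lambda'(\varepsilon')\}$.

(d) The first inequality is Chernoff's bound. For the second we use Cramér's change of measure.

Choose $t\ge0$ with $\Psi'(t)=\min\{1,x+\varepsilon\}$, and put $d\mathbb Q=e^{\Psi(t)-tZ}d\mathbb P$. Under $\mathbb Q$, the variable $Z$ has mean $\Psi'(t)$ and variance $\int w^2e^{-tw}d\nu\le1/t$.

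If $t\le2/\varepsilon^2$, then $d\mathbb P/d\mathbb Q\ge e^{-2/\varepsilon^2}$, and $\mathbb Q(Z\le x+2\varepsilon)\ge\varepsilon/(x+2\varepsilon)$ by Markov's inequality. This suffices because $\mathcal I\ge0$.

If $t>2/\varepsilon^2$, the mean is $x+\varepsilon$, and Chebyshev's inequality gives $\mathbb Q(x\le Z\le x+2\varepsilon)\ge1/2$. On that event $d\mathbb P/d\mathbb Q\ge e^{tx-\Psi(t)}\ge e^{-\mathcal I(x)}$. ∎

## 5. Proofs of Theorems A and B

We have $|\mathbb ES(I_k)-2^k|<1$. Let $Z_k=Z(I_k,2^k)$, with intensity $\nu_k$. By (5) and (6),
$$c\Lambda_k\le\bar\nu_k\le\Lambda_k. \tag{8}$$
Since $(w-\varepsilon)^+\le w1_{w>\varepsilon}\le2(w-\varepsilon/2)^+$, condition (U) is equivalent to
$$\int_{w>\varepsilon}w\,d\nu_k\to0\quad\text{for every }\varepsilon>0.$$

### Theorem A: sufficiency

Assume (U). Then $\Lambda_k\to0$ pointwise. The $m$th term in $\Pi$ is at most $2^{-m}$, so $\Pi(\Lambda_k,\varepsilon)\to0$ for each $\varepsilon$.

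Fix an integer $b$. For large $k$, split $I_k$ into $b$ consecutive pieces $J$ with $\mathbb ES(J)=2^k/b+O(1)$. Since $R^J_j\le R^{I_k}_j$, the intensity of $Z(J,2^k)$ has tail at most $\Lambda_k$. By Lemma 7(b) and (7), for each $\gamma>0$ there is $\varepsilon>0$ such that, for all large $k$ and each piece,
$$\mathbb P\bigl(|2^{-k}S(J)-1/b|>4\gamma\bigr)\le3\Pi(\Lambda_k,\varepsilon)+C_{b,\gamma}2^{-\delta k}.$$

Thus $2^{-k}S(J)\to1/b$ in probability. The convergence holds in $L^1$ too, since the variables are nonnegative and their means converge to $1/b$. Under (S) it is almost sure.

Summing over the pieces gives $S_N/M_N\to1$, in the same sense, along their right endpoints. The values of $M_N$ at consecutive endpoints have ratio at most $1+1/b+o(1)$. Since $S_N$ is nondecreasing and $b$ is arbitrary, the convergence holds along all $N$.

### Theorem A: necessity

Either law implies $2^{-k}S(I_k)\to1$ in probability. By (7), $Z_k\to1$ in probability, and hence in $L^1$. Lemma 7(a), with the term $m=1$, gives $\bar\nu_k(\varepsilon)\to0$. Therefore
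$$\int_{w>\varepsilon}w\,d\nu_k\le\mathbb E[Z_k;\text{ some jump exceeds }\varepsilon]\le\mathbb E|Z_k-1|+\bar\nu_k(\varepsilon)\to0 .$$
This is (U).

Suppose that (S) fails. By (8) and Lemma 7(a) and (c), there is $\gamma>0$ with $\sum_k\mathbb P(|Z_k-1|\ge3\gamma)=\infty$. By (7),
$$\sum_k\mathbb P(|2^{-k}S(I_k)-1|>2\gamma)=\infty .$$
Apply Lemma 6(a) with a function $\varphi$ that vanishes on $[1-\gamma,1+\gamma]$ and equals $1$ outside $[1-2\gamma,1+2\gamma]$. Almost surely $|2^{-k}S(I_k)-1|>\gamma$ infinitely often, so the strong law fails. ∎

### Theorem B

By (6), $\mathcal I_N$ is the function $\mathcal I$ of Lemma 7(d) for $Z([1,N],M_N)$. The series in the theorem is nondecreasing in $x$. It diverges at $x=1$, where $\mathcal I_N=0$.

For $b>1$ let $\mathcal N_k=\{N:b^k\le M_N<b^{k+1}\}$. For large $k$ we have $\sum_{N\in\mathcal N_k}p_N/M_N\asymp1$, with constants depending on $b$. Fix $\varepsilon\in(0,1)$.

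*Suppose the series converges at $x$.* Choose $n_k\in\mathcal N_k$ maximizing $\mathcal I_N(x)$. Then $\sum_ke^{-\mathcal I_{n_k}(x)}<\infty$. By Lemma 7(d), (7) and the first Borel–Cantelli lemma, almost surely $S_{n_k}>(x-\varepsilon)M_{n_k}$ for all large $k$. Monotonicity gives $\liminf S_N/M_N\ge(x-\varepsilon)/b^2$. Letting $\varepsilon\downarrow0$ and $b\downarrow1$ shows that the lower limit is at least $x$.

*Suppose the series diverges at $x$.* Take $b=2$ and choose $n_k\in\mathcal N_k$ minimizing $\mathcal I_N(x)$. By Lemma 7(d) and (7),
$$\sum_k\mathbb P\bigl(S_{n_k}\le(x+3\varepsilon)M_{n_k}\bigr)=\infty .$$
Restrict $k$ to a residue class of large modulus on which this sum still diverges, and relabel. We may then assume $M_{n_{k-1}}\le\varepsilon^2M_{n_k}$.

Apply Lemma 6(b) with $J_k=(n_{k-1},n_k]$, $J'_k=[1,n_{k-1}]$ and $m_k=M_{n_k}$. Take $\varphi=1$ on $(-\infty,x+3\varepsilon]$ and $\varphi=0$ on $[x+4\varepsilon,\infty)$. With probability at least $1-\varepsilon$, we obtain $\liminf S_N/M_N\le x+5\varepsilon$. Letting $\varepsilon\downarrow0$ shows that the lower limit is at most $x$ almost surely. ∎

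## 6. Proof of Theorem C

Constants may now depend on the parameter law, the gap bound, and the comparison constants for the radii. In case (iid), take $\beta\in(\alpha,1)$ and $p_*=\pi[\alpha,\beta]$.

Since $x^s$ is nonincreasing in $s$, we have $\int_{s\le\beta}x^s\,d\pi\ge p_*a(x)$. Hence, for $\lambda,x\in(0,1]$ and $1\le t\le t'$,
$$p_*\lambda^\beta\le\frac{a(\lambda x)}{a(x)}\le\lambda^\alpha,\qquad \Bigl(\frac t{t'}\Bigr)^{1/\alpha}\le\frac{q(t')}{q(t)}\le C\Bigl(\frac t{t'}\Bigr)^{r}. \tag{9}$$
In particular $\sum_{m>t}q(m)\le Ctq(t)$ for $t\ge1$. Put $H(u)=u/a(u)$.

**Lemma 8.** *Uniformly in $j$, $n$, $m\ge0$ and $u\in(0,1]$,*
$$\mathbb EF_{j,j+m}(u)\asymp\min\{u,q(m)\},\qquad\mu_n[0,u]\asymp H(u).$$

In case (iid), the first estimate is essentially a special case of the envelope lemma in [W, §6.1]. Here is a short proof.

*Proof.* Assume (iid) and put $e_i=\mathbb EF_{n-i,n}(u)\le u$. The function $xa(x)$ is convex, so (2) gives $e_{i+1}\le e_i(1-a(e_i)/2)$. By (9), $1/a(e_{i+1})\ge1/a(e_i)+\alpha/2$. Thus $e_m\le q(1+\alpha m/2)\le Cq(m)$.

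For the lower bound, put $w=\lambda\min\{u,q(m)\}$, where $2^B\lambda^\alpha=1/2$. Monotonicity, (2) and (9) give
$$e_m\ge\mathbb EF_{n-m,n}(w)\ge w-2^Bm\,w\,a(w)\ge w/2 .$$

In case (gap), with gaps at most $L$, we have $\phi_\alpha^m\le F_{j,j+m}\le\phi_\alpha^{\lfloor m/L\rfloor}$. The estimate then follows from the single-map case.

Finally,
$$\mu_n[0,u]=\sum_{j\le n}\mathbb E\int_0^{F_{j,n}(u)}\rho_j\asymp\sum_{m\ge0}\min\{u,q(m)\}\asymp H(u),$$
as one sees by splitting the last sum at $m=1/a(u)$. ∎

From now on write $R_j=R_j^{I_k}$ and
$$\lambda_k=\#I_k\cdot q(2^k)\asymp\sum_{n\in I_k}q(M_n).$$

### Part (a)

Either hypothesis forces $M_N\to\infty$. If $y\in F_{j,n}(A_n)$, then $\tau_j(y)>n-j$. Hence, for $t\ge0$,
$$\sum_{j\le n}\mathbb E\bigl|F_{j,n}(A_n)\cap\{\tau_j>t\}\bigr|\le C\sum_{m\ge0}q(\max\{m,t\})\le C\max\{1,t\}\,q(t). \tag{10}$$
Sum over $n\in I_k$, and use that $R_j$ is an integer with $R_j\le\tau_j$. This gives
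$$\Lambda_k(x)\le C\,\#I_k\cdot q(2^kx)\le C\lambda_k\max\{x^{-1/\alpha},x^{-r}\}.$$
It follows that
$$\int_\varepsilon^\infty\Lambda_k\le C_\varepsilon\lambda_k,\qquad\Pi(\Lambda_k,\varepsilon)\le\sup_m2^{1-m}\Lambda_k(\varepsilon/m)\le C_\varepsilon\lambda_k .$$
If $\sum q(M_N)<\infty$, then $\sum\lambda_k<\infty$. If $Nq(M_N)\to0$, then $\lambda_k\le CN_{k+1}q(M_{N_{k+1}})\to0$. Theorem A gives both conclusions.

### Part (b)

Choose a nonincreasing sequence $v_n$ with $v_n\le u_n\le Cv_n$. Lemma 8 gives $p_n\asymp H(u_n)\asymp H(v_n)$, which is the estimate for $M_N$.

Orbits increase during an excursion. So an excursion starting at $j\ge1$ contains a visit only if $X_j\le Cv_j$. By (5), such a landing has probability at most $Cv_j$. Hence $S_N$ is almost surely bounded when $\sum u_n<\infty$.

For the remaining assertions we may assume $M_N\to\infty$. Put $\theta_k=v_{N_k}/q(2^k)$. We use the implication
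$$[n-\ell,n]\subset I_k,\quad j\le n-\ell,\quad y\le F_{j,n}(v_n)\quad\Longrightarrow\quad R_j(y)>\ell. \tag{11}$$
It holds because $F_{j,n}(v_n)\le F_{j,i}(u_i)$ for $n-\ell\le i\le n$.

**The infinite upper limit.** Assume $\sum v_n=\sum q(M_n)=\infty$, and put
$$\sigma_k=\sum_{n\in I_k}\min\{v_n,q(2^k)\}.$$
We claim that $\sum\sigma_k=\infty$. There are three cases.

* If $\theta_k\le1$ for all large $k$, then eventually $\sigma_k=\sum_{n\in I_k}v_n$.
* If $\theta_k>1$ for all large $k$, then eventually $v_n\ge q(2^{k+1})$ on $I_k$, so $\sigma_k\ge c\lambda_k$.
* Otherwise $\theta_k\le1<\theta_{k+1}$ infinitely often. For such $k$ we have $q(2^{k+1})<v_n\le q(2^k)$ on $I_k$. Hence $p_n\asymp2^kv_n$ there, and $\sigma_k\asymp1$.

This proves the claim.

Fix an integer $x\ge3$. Apply (11) with $\ell=2^kx$ and $j=n-\ell$. By Lemma 8 and (9),
$$\Lambda_k(x)\ge c_x\bigl(\sigma_k-2^kx\,q(2^k)\bigr).$$
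Since $\sum2^kq(2^k)<\infty$, we obtain $\sum_k\Lambda_k(x)=\infty$. As $\mathbb P(Z_k>x)\ge1-e^{-c\Lambda_k(x)}$, these probabilities are not summable either.

By (7) and Lemma 6(a), almost surely $S(I_k)>(x-2)2^k$ infinitely often. Since $M_{N_{k+1}}\le3\cdot2^k$ and $x$ is arbitrary, $\limsup S_N/M_N=\infty$. This proves the trichotomy, and with it the necessity of $\sum q(M_N)<\infty$.

**Necessity for the mean law.** Assume (U). We first show that $\theta_k\to\infty$. Suppose instead that $\theta_k\le K$ for infinitely many $k$, and take such a $k$.

Put $\ell=2^{k-1}$. For $n\in I_k$, the number $t=1/a(v_n)$ is at least $c_K\ell$, by (9). Using only the terms with $\ell\le m\le\ell+t$, we get
$$\sum_{m\ge\ell}\min\{v_n,q(m)\}\ge c_Ktv_n\ge c_Kp_n .$$
By (11) and Lemma 8,
$$\sum_j\mathbb E\int R_j1\{R_j>\ell\}\ge c_K\sum_{n:\,[n-\ell,n]\subset I_k}p_n\ge c_K(2^k-1-\ell).$$
Under (U) the left side is $o(2^k)$, a contradiction. So $\theta_k\to\infty$.

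For large $k$ and $n\in I_k$, (9) now gives
$$p_n\ge cH(v_{N_{k+1}})\ge c\,\theta_{k+1}^{1-\beta}\,2^kq(2^k).$$
Summing over $I_k$ shows that $\lambda_k\le C\theta_{k+1}^{\beta-1}\to0$. Finally, for $N\in I_k$,
$$Nq(M_N)\le N_0\,q(2^k)+C\sum_{i\le k}2^{i-k}\lambda_i\longrightarrow0 .$$

### Part (c)

We use the following consequence of Abel summation. If $(b_m)$ has Cesàro limit $b$, then for every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\Bigl|\sum_{m\ge0}w_m(b_m-b)\Bigr|\le\varepsilon\sum_{m\ge0}w_m+C_\varepsilon w_0 \tag{12}$$
for all summable nonincreasing weights $w_m\ge0$.

Let $\mu_\omega$ be the law of $X_0$ given $\omega=(s_n)_{n\in\mathbb Z}$. For $j\le0$, the density of $X_0$ given $(s_n)_{n\ge j}$ is nonincreasing. By martingale convergence, $\mu_\omega$ has a concave distribution function. It has no atom at $0$, so it has a nonincreasing density. The conditional landing densities $\rho_j^\omega$ are therefore nonincreasing and at most $1$. They form a stationary ergodic sequence.

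Put $z_m=F_{-m,0}(u)$, $\Sigma(u)=\sum_{m\ge0}z_m$ and $\Gamma(u)=\mathbb E\Sigma(u)$. Then
$$\mu_\omega[0,u]=\sum_{m\ge0}\int_0^{z_m}\rho^\omega_{-m}\le\Sigma(u).$$
Since $z_m\ge\phi_\alpha^m(u)$, we have $\Sigma(u)/u\to\infty$ as $u\to0$. For $u\le\varepsilon$, each integrand lies between $\rho^\omega_{-m}(\varepsilon)$ and $\rho^\omega_{-m}(0+)$. Apply Birkhoff's theorem and (12), and then let $\varepsilon\downarrow0$. This gives, almost surely as $u\to0$,
$$\mu_\omega[0,u]/\Sigma(u)\to\bar c:=\mathbb E\rho_0^\omega(0+)>0 .$$

We next show that $\Sigma(u)$ concentrates. The sequence $\sum_{i<m}z_i+\Gamma(z_m)$ is the martingale $\mathbb E[\Sigma(u)\mid s_{-1},\dots,s_{-m}]$. Hence
$$\operatorname{Var}\Sigma(u)\le\sum_m\mathbb E\bigl(\Gamma(z_m)-\Gamma(z_{m+1})\bigr)^2 .$$
The function $\Gamma$ is increasing and concave, and vanishes at $0$. For $u\le1/2$, each difference is therefore nonnegative and at most $\Gamma(u)(1-z_{m+1}/z_m)\le(2u)^\alpha\Gamma(u)$. The differences sum to at most $\Gamma(u)$. Thus
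$$\mathbb E\bigl(\Sigma(u)/\Gamma(u)-1\bigr)^2\le(2u)^\alpha .$$

This bound is summable along $u=b^{-i}$ for each $b>1$. Between consecutive grid points, monotonicity and concavity keep $\Sigma/\Gamma$ within a factor $b$ of its value at the larger one. So $\Sigma(u)/\Gamma(u)\to1$ almost surely, and $\sup_{u\le1/2}\Sigma(u)/\Gamma(u)$ is integrable.

Dominated convergence now gives $\mu_0[0,u]\sim\bar c\,\Gamma(u)$. It also gives $\mathbb E\Delta_\varepsilon\to0$ as $\varepsilon\to0$, where
$$\Delta_\varepsilon(\omega)=\sup_{0<u\le\varepsilon}\bigl|\mu_\omega[0,u]/\mu_0[0,u]-1\bigr| .$$
With $\vartheta$ the shift, $|Q_N-M_N|\le C_\varepsilon+\sum_{n\le N}p_n\Delta_\varepsilon(\vartheta^n\omega)$. The weights $p_n$ are comparable to the nonincreasing weights $\mu_0[0,v_n]$. By Birkhoff's theorem and (12), $\limsup|Q_N/M_N-1|\le C\,\mathbb E\Delta_\varepsilon$ almost surely. Let $\varepsilon\to0$. ∎

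## 7. Three examples

**Example 1: the strong law with $\liminf nu_n=0$.** Take the map $T_{1/2}$. Put $n_i=2^{2^i}$ and $u_n=n_i^{-6/5}$ for $n_i<n\le n_{i+1}$. These radii are nonincreasing, $\liminf nu_n=0$, and the series (1) diverges.

For $n_i<N\le n_{i+1}$, Lemma 8 gives $M_N\ge M_{n_i}\ge cn_i^{7/10}$ and $M_N\ge cNn_i^{-3/5}$. Taking the geometric mean with weights $6/13$ and $7/13$ gives $M_N\ge cN^{7/13}$. So $\sum M_N^{-2}<\infty$, and the strong law holds by Theorem C.

**Example 2: failure without a large cluster.** Take a single map $T_\alpha$ with $0<\alpha<1$. We define the radii block by block, starting with $u_n=1$ on finitely many blocks.

For large $k$ put $b_k=\sqrt{\log k}$, $L=\lceil2^k/b_k\rceil$ and $v=q(L)$. After time $N_k$, alternate gaps of $g_k\ge L$ times with $u_n=0$ and groups of $L$ times with $u_n=v$. Stop when $M_n\ge2^{k+1}$. The number of times with $u_n=v$ is comparable to $2^k/(Lv)$ and does not depend on $g_k$.

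If $R_j>L$, then $\tau_j>g_k$. By (10), we can choose $g_k$ so large that $\int_{L/2^k}^\infty\Lambda_k\le2^{-k}$. Then (U) holds, and $\sum_k\Lambda_k(\varepsilon)<\infty$ for every $\varepsilon>0$. So the mean law holds, and almost surely the largest contribution of one excursion to $S(I_k)$ is $o(2^k)$.

On the other hand, the number of complete groups is comparable to $2^k/(L^2v)$. For each of the $L$ times $j$ just before a complete group, Lemma 8 gives $|\{R_j\ge L\}|\ge cv$. Hence $\Lambda_k(x)\ge c_1b_k$ for $x<1/b_k$, with $c_1>0$ fixed. The term $m=\lceil c_1b_k\rceil$ gives, for large $k$,
$$\Pi(\Lambda_k,c_1/2)\ge2^{-\lceil c_1\sqrt{\log k}\rceil}.$$
This is not summable, so the strong law fails.

**Example 3: criterion (1) fails under an ergodic forcing.** Consider the ergodic map $\omega\mapsto\omega+1$ on the $2$-adic integers with Haar measure. For $i\ge5$ put $K_i=2^{i!}$ and $\ell_i=K_i^{9/10}$. Say that $n$ lies in a *level-$i$ run* if $(\omega+n)\bmod K_i\in[0,\ell_i)$. Put $s_n=1/2$ if $n$ lies in some run, and $s_n=1/4$ otherwise.

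Since $\sum\ell_i/K_i<1$, the marginal law has an atom at its minimum $\alpha=1/4$. The radii $u_n=n^{-19/20}$ satisfy (1). We show that, for almost every fixed $\omega$, even the mean law fails.

By the two Borel–Cantelli lemmas, almost every $\omega$ has infinitely many $i$ with both of the following properties:

* a level-$i$ run starts at some $t\in[K_i/4,K_i/2)$;
* no run of higher level meets $[-K_i,K_i]$.

Indeed, the first events have probability $1/4$ and depend on disjoint pairs of binary digits of $-\omega$. The second events fail with summable probabilities.

For such an $i$, put $N=K_i$, $\ell=\ell_i$, $L=K_{i-1}=N^{o(1)}$ and $G=[t,t+2\ell)$.

For $n$ in the second half of the run, Lemma 8 for $T_{1/2}$ gives
$$p_n\ge c\sum_{m\le\ell/2}\phi_{1/2}^m(u_N)\ge cu_N^{1/2},$$
because $u_N^{-1/2}\le\ell/2$. Hence $M_N\ge c\ell u_N^{1/2}=cN^{17/40}$.

A visit during $G$ requires either $X_t\le u_t$ or a landing in $[0,u_t]$ during $G$. This has probability at most $Cu_t^{1/2}+2\ell u_t$, which tends to $0$.

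Now let $n\in[1,N]\setminus G$. The preceding $\ell$ times avoid all runs of level at least $i$. The lower-level runs form an $L$-periodic set of density less than one. So any $L$ consecutive times in $[n-\ell,n)$ include a parameter $1/4$. It follows that
$$p_n\le\sum_{m<\ell}F_{n-m,n}(u_n)+\mu_{n-\ell}[0,F_{n-\ell,n}(1)]\le CLu_n^{3/4}+C(L/\ell)^2 .$$
These terms sum to at most $N^{23/80+o(1)}=o(M_N)$.

Therefore $S_N/M_N\to0$ in probability along this subsequence.
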